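\documentclass[10pt,reqno]{amsart}

\usepackage{amssymb}
\usepackage[colorlinks]{hyperref}

\numberwithin{equation}{section}
\newtheorem{Theorem}{Theorem}
\newtheorem{Proposition}{Proposition}
\newtheorem{Lemma}{Lemma}
\theoremstyle{remark}
\newtheorem{Remark}{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\mb}{\overline{m}}
\newcommand{\av}[1]{\langle #1\rangle}

\begin{document}

\title[Euler equations without localization]{Euler equations for a disordered harmonic chain,\\ without localization}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short and self-contained proof of a theorem of Bernardin, Huveneers and Olla:
in the hyperbolic scaling, the elongation, momentum and energy of an unpinned harmonic chain with random masses obey Euler equations.
Earlier proofs rest on localization estimates for the eigenmodes. We use no spectral theory.
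The thermal current vanishes because a martingale built from the time-averaged covariances tends to zero, and is therefore identically zero.
The argument covers all non-constant i.i.d.\ masses bounded away from zero and infinity.
\end{abstract}

\maketitle

\section{Introduction}\label{sec: introduction}

Consider particles on a line, with masses $m_x$, positions $q_x$ and velocities $v_x=p_x/m_x$, joined by unit springs.
In terms of the elongations $r_x=q_{x+1}-q_x$ and of the energies $e_x=\frac12(m_xv_x^2+r_x^2)$, Newton's equations give three local conservation laws:
\begin{equation}\label{eq: micro laws}
	\dot r_x=v_{x+1}-v_x,\qquad \dot p_x=r_x-r_{x-1},\qquad \dot e_x=r_xv_{x+1}-r_{x-1}v_x .
\end{equation}
Their expected macroscopic counterparts, when space and time are rescaled by the same factor $N$, are the Euler equations
\begin{equation}\label{eq: Euler}
	\partial_t\mathbf r=\frac1{\mb}\,\partial_y\mathbf p,\qquad
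	\partial_t\mathbf p=\partial_y\mathbf r,\qquad
	\partial_t\mathbf e=\frac1{\mb}\,\partial_y(\mathbf r\mathbf p),
\end{equation}
where $\mb$ is the mean mass. The difficulty lies in the last one, which asserts that thermal fluctuations carry no energy on this scale.

Bernardin, Huveneers and Olla \cite{BHO} derived \eqref{eq: Euler} for i.i.d.\ masses with a smooth density, starting from a local Gibbs state.
They expand the solution in eigenmodes, discard the low modes, and apply to the others an exponential localization estimate, with control on the localization length near the bottom of the spectrum, for which they refer to \cite{KS,Ver,AH} among others.
The result was extended to the quantum chain in \cite{Han} and to convergence in mean square in \cite{HH}, both times through the same estimate.
We are not aware of an earlier proof that avoids it.

The purpose of this note is to prove the theorem of \cite{BHO} from scratch.
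Besides conservation of energy, the tools are the law of large numbers and the weak compactness of probability measures on a compact space.
The statement, Theorem~\ref{the: main} below, is slightly more general than the original one, since the masses need not have a density.
Localization does give something that our argument does not: it is remarked in \cite[Section 4.1]{BHO} that the temperature stays frozen on time scales longer than $N$ as well.
That remark is not part of the theorem, and we do not recover it.

Several ingredients are borrowed.
The splitting of the energy into a mechanical and a thermal part is that of \cite{BHO}.
For the mechanical part we use harmonic coordinates, a standard device in homogenization \cite{Koz} that also underlies the corrected empirical measure of \cite{GJ}.
For the thermal part we follow the classical scheme of averaging over space and time and then identifying the stationary limits \cite{OVY,FFL}, but apply it to covariances only.
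The antisymmetry of stationary position--velocity covariances goes back at least to \cite{RLL}.
The identification of the limits is Lemma~\ref{lem: no current}, whose proof we have not found in the literature.
It is akin to the absence of absolutely continuous spectrum in one dimension, and to Kotani's principle that such spectrum forces the medium to be deterministic \cite{Kot,Sim}, but it uses neither.

\subsection{Clean harmonic chain}\label{subsec: clean}
Here is the idea, at an informal level. In a state that does not depend on time, the covariance
$$
	Z(x,y)=\av{q_x-q_y\,;v_y}
$$
is antisymmetric, and so is its Laplacian in $x$ divided by $m_x$. The thermal current is $-Z(x,x+1)$.
If all masses are equal, these constraints are satisfied by $Z(x,y)=z(y-x)$ for any odd function $z$, and the current is arbitrary.
Stationary states with a heat flux do exist in this case \cite{SL}, and the last equation in \eqref{eq: Euler} fails in general when the temperature is not constant \cite[Section 1.1]{BHO}.

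\subsection{Disordered harmonic chain}\label{subsec: disordered}
For random masses and a translation invariant state, the same constraints imply that $Z(x,y)$ involves only the masses lying strictly between $x$ and $y$.
They also imply that $D(x,y)=Z(x+1,y)-Z(x,y-1)$ changes by a multiple of $m_y-m_x$ when both endpoints move one step outwards.
Hence $k\mapsto D(x-k,y+k)$ is a martingale.
Thermal correlations decay at large distance, so this martingale tends to zero in $L^2$. It must then vanish identically, and this forces $Z=0$.

The theorem is stated in Section~\ref{sec: model}. Section~\ref{sec: means} treats the mechanical part.
Section~\ref{sec: energy} reduces the thermal part to Lemma~\ref{lem: no current}, which is proved in Section~\ref{sec: kernels}.

\section{Model and results}\label{sec: model}

\subsection{Hamiltonian model}
Let $(m_x)_{x\ge1}$ be i.i.d.\ random variables with values in $[m_-,m_+]\subset\,]0,\infty[$, with mean $\mb$ and variance $\sigma^2>0$.
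We write $\mathsf E$ for the expectation over the masses.
The chain of $N$ particles with free ends has Hamiltonian $H=\sum_{x=1}^Ne_x$ and evolves according to
\begin{equation}\label{eq: motion}
	\dot r_x=v_{x+1}-v_x\quad(1\le x\le N-1),\qquad m_x\dot v_x=r_x-r_{x-1}\quad(1\le x\le N),
\end{equation}
with $r_0=r_N=0$. We abbreviate this as $\dot u=Au$, where $u=(r,v)\in\R^{2N-1}$. Since $H$ is conserved, $e^{tA}$ is an isometry for the norm
$$
	\|u\|_N^2=\frac1N\sum_{x=1}^N\big(r_x^2+m_xv_x^2\big).
$$

By the strong law of large numbers, almost surely,
\begin{equation}\label{eq: typical}
	\frac1N\sum_{x=1}^{N-k+1}\Phi(m_x,\dots,m_{x+k-1})\ \to\ \mathsf E\,\Phi(m_1,\dots,m_k)
\end{equation}
for all $k\ge1$ and all continuous $\Phi$ on $[m_-,m_+]^k$ (split the sum according to $x$ modulo $k$, and use a countable dense set of functions $\Phi$).
\emph{From now on we fix a sequence of masses satisfying \eqref{eq: typical}.} In particular,
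\begin{equation}\label{eq: mass sums}
	\max_{x\le N}\,|m_1+\dots+m_x-x\mb|=o(N),\qquad
	\frac1N\sum_{x=1}^Nm_x\,g(x/N)\ \to\ \mb\int_0^1g(y)\,\dd y .
\end{equation}
The second limit follows from the first for step functions $g$. By approximation, it holds uniformly on compact subsets of $\mathcal C^0([0,1])$.

\subsection{Local Gibbs states}
Let $\beta,\mathsf r,\mathsf p\in\mathcal C^0([0,1])$, with $\beta>0$ and $\mathsf r(0)=\mathsf r(1)=0$.
The initial state has a density proportional to
$$
	\exp\Big\{-\frac12\sum_{x=1}^N\beta(x/N)\,m_x\Big(v_x-\frac{\mathsf p(x/N)}{\mb}\Big)^2-\frac12\sum_{x=1}^{N-1}\beta(x/N)\big(r_x-\mathsf r(x/N)\big)^2\Big\}.
$$
Thus, at time $0$, the variables $r_x$ and $\sqrt{m_x}\,v_x$ are independent Gaussians of variance $1/\beta(x/N)$, with $\av{r_x}=\mathsf r(x/N)$ and $\av{v_x}=\mathsf p(x/N)/\mb$.
Here $\av{\cdot}$ is the expectation in the initial state, and $\av{F;G}=\av{FG}-\av F\av G$ will denote the covariance.

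\subsection{Evolution of the conserved quantities}
Extend $\mathsf r$ to an odd function and $\mathsf p$ to an even function on $\R$, both continuous and $2$-periodic.
The solution of \eqref{eq: Euler} with boundary condition $\mathbf r(0,t)=\mathbf r(1,t)=0$ and initial data
$\big(\mathsf r,\ \mathsf p,\ \frac1\beta+\frac{\mathsf p^2}{2\mb}+\frac{\mathsf r^2}2\big)$
is given by d'Alembert's formula:
\begin{equation}\label{eq: dAlembert}
	\Big(\mathbf r\pm\frac{\mathbf p}{\sqrt{\mb}}\Big)(y,t)=\Big(\mathsf r\pm\frac{\mathsf p}{\sqrt{\mb}}\Big)\Big(y\pm\frac t{\sqrt{\mb}}\Big),
	\qquad
	\mathbf e=\frac1\beta+\frac{\mathbf p^2}{2\mb}+\frac{\mathbf r^2}2 .
\end{equation}
The equations hold classically if the extended data are smooth, and weakly in general.

\begin{Theorem}\label{the: main}
For almost every sequence of masses, the following holds. For all $\beta,\mathsf r,\mathsf p$ as above, all $f\in\mathcal C^0([0,1])$ and all $T>0$, as $N\to\infty$ and uniformly in $t\in[0,T]$,
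\begin{align}
	\mathcal R_N(f,t)=\frac1N\sum_{x=1}^Nf(x/N)\,\av{r_x(Nt)}\ &\to\ \int_0^1f(y)\,\mathbf r(y,t)\,\dd y,\label{eq: R limit}\\
	\mathcal P_N(f,t)=\frac1N\sum_{x=1}^Nf(x/N)\,\av{p_x(Nt)}\ &\to\ \int_0^1f(y)\,\mathbf p(y,t)\,\dd y,\label{eq: P limit}\\
	\mathcal E_N(f,t)=\frac1N\sum_{x=1}^Nf(x/N)\,\av{e_x(Nt)}\ &\to\ \int_0^1f(y)\,\mathbf e(y,t)\,\dd y.\label{eq: E limit}
\end{align}
\end{Theorem}

\begin{Remark}
Theorem 1 of \cite{BHO} is the case where $\mathsf r,\mathsf p\in\mathcal C^1([0,1])$ and the law of the masses has a smooth density.
Here the masses may, for instance, take only two values.
\end{Remark}

\section{Evolution of $\mathcal R_N$ and $\mathcal P_N$}\label{sec: means}

Let $\mathbf v=\mathbf p/\mb$, so that $\partial_t\mathbf r=\partial_y\mathbf v$ and $\mb\,\partial_t\mathbf v=\partial_y\mathbf r$.
We compare the vector of the means with the sampled macroscopic solution:
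$$
	\bar u(t)=\big(\av{r_x(Nt)},\av{v_x(Nt)}\big)_x,\qquad
	\mathbf u(t)=\big(\mathbf r(x/N,t),\mathbf v(x/N,t)\big)_x .
$$

\begin{Proposition}\label{prop: means}
As $N\to\infty$, $\sup_{t\le T}\|\bar u(t)-\mathbf u(t)\|_N\to0$.
\end{Proposition}

\begin{proof}
By linearity, $\bar u(t)=e^{NtA}\mathbf u(0)$.
If the extended data $\mathsf r,\mathsf p$ are changed by at most $\epsilon$ in the uniform norm, then $\bar u(t)$ and $\mathbf u(t)$ change by $\mathcal O(\epsilon)$ in the norm $\|\cdot\|_N$, uniformly in $N$ and $t$, by the isometry property and by \eqref{eq: dAlembert} respectively.
After convolution with an even mollifier, we may thus assume that the extended data are smooth.

Let $M_x=m_1+\dots+m_x$ and $s_x=M_x/M_N$, with $s_0=0$. By \eqref{eq: mass sums}, $\max_x|s_x-x/N|\to0$. Define $u^*=(r^*,v^*)$ by
$$
	r^*_x(t)=\mathbf r(s_x,t),\qquad v^*_x(t)=\mathbf v(x/N,t).
$$
Then $r^*_0=r^*_N=0$ and $\sup_{t\le T}\|u^*(t)-\mathbf u(t)\|_N\to0$.
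Since $s_x-s_{x-1}=m_x/M_N$, the mean value theorem gives, uniformly in $x$ and $t\le T$,
\begin{align*}
	N(v^*_{x+1}-v^*_x)&=\partial_y\mathbf v(s_x,t)+o(1)=\dot r^*_x+o(1),\\
	\frac N{m_x}(r^*_x-r^*_{x-1})&=\frac N{M_N}\,\partial_y\mathbf r(x/N,t)+o(1)=\dot v^*_x+o(1).
\end{align*}
In other words, $\dot u^*=NAu^*+\eta$ with $\sup_{t\le T}\|\eta(t)\|_N\to0$. By Duhamel's formula and the isometry property,
$$
	\|u^*(t)-\bar u(t)\|_N\le\|u^*(0)-\mathbf u(0)\|_N+\int_0^T\|\eta(s)\|_N\,\dd s\ \to\ 0.\qedhere
$$
\end{proof}

By Proposition~\ref{prop: means} and the Cauchy--Schwarz inequality, we may replace $\av{r_x(Nt)}$ by $\mathbf r(x/N,t)$ and $\av{v_x(Nt)}$ by $\mathbf v(x/N,t)$ in $\mathcal R_N$, in $\mathcal P_N$, and in the mechanical energy
$$
	\mathcal A_N(f,t)=\frac1{2N}\sum_{x=1}^Nf(x/N)\big(m_x\av{v_x(Nt)}^2+\av{r_x(Nt)}^2\big),
$$
with errors that vanish uniformly in $t\le T$. What remains are Riemann sums, some of them weighted by $m_x$.
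Hence \eqref{eq: mass sums} yields \eqref{eq: R limit}, \eqref{eq: P limit} and, uniformly in $t\le T$,
\begin{equation}\label{eq: A limit}
	\mathcal A_N(f,t)\ \to\ \int_0^1f(y)\Big(\frac{\mathbf p^2(y,t)}{2\mb}+\frac{\mathbf r^2(y,t)}2\Big)\dd y .
\end{equation}

\section{Evolution of the energy $\mathcal E_N$}\label{sec: energy}

\subsection{Thermal energy and a priori bounds}
We have $\mathcal E_N=\mathcal A_N+\mathcal F_N$, where
$$
	\mathcal F_N(f,t)=\frac1N\sum_{x=1}^Nf(x/N)\,\theta_x(Nt),\qquad
	\theta_x=\frac12\big(m_x\av{v_x;v_x}+\av{r_x;r_x}\big).
$$
Since $\theta_x(0)=1/\beta(x/N)$ for $x<N$, and $\theta_N(0)=1/(2\beta(1))$, we have $\mathcal F_N(f,0)\to\int_0^1f/\beta$.
In view of \eqref{eq: dAlembert} and \eqref{eq: A limit}, it remains to prove that, for any sequence $(t_N)$ in $[0,T]$,
\begin{equation}\label{eq: frozen}
	\mathcal F_N(f,t_N)-\mathcal F_N(f,0)\ \to\ 0 .
\end{equation}

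Let $b=\max(1/\beta)$. In the coordinates $(r_x,\sqrt{m_x}\,v_x)_x$, the flow is given by orthogonal matrices.
The covariance matrix of these coordinates has operator norm at most $b$ initially, hence at all times.
In particular its columns have Euclidean norm at most $b$, and at all times
\begin{equation}\label{eq: a priori}
\begin{gathered}
	0\le\theta_x\le b,\qquad |\av{v_x;v_y}|\le\frac b{m_-},\qquad \sum_{x=1}^{N-1}\av{r_x;v_y}^2\le\frac{b^2}{m_-},\\
	0\le\av{q_x-q_y\,;q_x-q_y}\le b\,|x-y|,
\end{gathered}
\end{equation}
where $q_x-q_y=r_y+\dots+r_{x-1}$ for $x>y$.
By the first bound, it is enough to prove \eqref{eq: frozen} for $f\in\mathcal C^1([0,1])$.

\subsection{Time-averaged covariances}
For $1\le x,y\le N$, let
$$
	Z_N(x,y)=\int_0^{t_N}\av{q_x-q_y\,;v_y}(Ns)\,\dd s .
$$
The centered variables also solve \eqref{eq: motion}. So, as in \eqref{eq: micro laws}, $\dot\theta_x=j_x-j_{x-1}$, with $j_x=\av{r_x;v_{x+1}}$ and $j_0=j_N=0$.
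As $\int_0^{t_N}j_x(Ns)\,\dd s=-Z_N(x,x+1)$, a summation by parts gives
\begin{equation}\label{eq: current bound}
	\big|\mathcal F_N(f,t_N)-\mathcal F_N(f,0)\big|\le\frac{\|f'\|_\infty}N\sum_{x=1}^{N-1}|Z_N(x,x+1)| .
\end{equation}

For a kernel $Y$, define
\begin{equation}\label{eq: L}
	(LY)(x,y)=\frac{Y(x+1,y)-2Y(x,y)+Y(x-1,y)}{m_x}.
\end{equation}
We need three properties of $Z_N$.
First, $Z_N(x+1,y)-Z_N(x,y)=\int_0^{t_N}\av{r_x;v_y}(Ns)\,\dd s$, so that by \eqref{eq: a priori} and the Cauchy--Schwarz inequality
\begin{equation}\label{eq: Z1}
	\sum_{x=1}^{N-1}\big(Z_N(x+1,y)-Z_N(x,y)\big)^2\le K:=\frac{T^2b^2}{m_-}.
\end{equation}
Second, $Z_N(x,y)+Z_N(y,x)=-\int_0^{t_N}\av{q_x-q_y\,;v_x-v_y}(Ns)\,\dd s$ is the integral of a time derivative:
\begin{equation}\label{eq: Z2}
	|Z_N(x,y)+Z_N(y,x)|=\frac1{2N}\Big|\big[\av{q_x-q_y\,;q_x-q_y}\big]_0^{Nt_N}\Big|\le\frac{b\,|x-y|}{2N}.
\end{equation}
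Third, for $1<x,y<N$, \eqref{eq: motion} gives $(LZ_N)(x,y)=\int_0^{t_N}\av{\dot v_x;v_y}(Ns)\,\dd s$, whence
\begin{equation}\label{eq: Z3}
	|(LZ_N)(x,y)+(LZ_N)(y,x)|=\frac1N\Big|\big[\av{v_x;v_y}\big]_0^{Nt_N}\Big|\le\frac{2b}{m_-N}.
\end{equation}

\subsection{Convergence of $\mathcal F_N$}
We now look at the masses and at $Z_N$ from a uniformly chosen site.
Let $\Omega$ be the set of pairs $(m,Z)$ with $m\in[m_-,m_+]^{\Z}$ and $Z:\Z^2\to\R$ such that $|Z(x,y)|\le\sqrt K\,|x-y|$.
It is compact and metrizable for the product topology, and the shift
$$
	\tau(m,Z)=\big((m_{x+1})_x,\ (Z(x+1,y+1))_{x,y}\big)
$$
is a homeomorphism of $\Omega$.
Extend $(m_1,\dots,m_N)$ by $\mb$ and $Z_N$ by $0$. Since $Z_N(y,y)=0$, \eqref{eq: Z1} shows that this defines a point $\omega_N\in\Omega$. Let
$$
	\mu_N=\frac1N\sum_{a=1}^N\delta_{\tau^a\omega_N},
$$
and let $\mu$ be any weak limit point of $(\mu_N)$.

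The measure $\mu$ is shift invariant, because $\mu_N$ and its shift differ by at most $2/N$ in total variation.
By \eqref{eq: typical}, the masses are i.i.d.\ under $\mu$, with their original law.
Next, fix $x,y$ and $n$, and consider the nonnegative continuous functions on $\Omega$
\begin{gather*}
	|Z(x,y)+Z(y,x)|,\qquad |(LZ)(x,y)+(LZ)(y,x)|,\\
	\Big(\sum_{|z|\le n}\big(Z(z+1,y)-Z(z,y)\big)^2-K\Big)_+ .
\end{gather*}
For all but a bounded number of $a\in\{1,\dots,N\}$, the sites involved lie in $]1,N[$ after translation by $a$.
By \eqref{eq: Z1}--\eqref{eq: Z3}, these functions therefore have integral $\mathcal O(1/N)$ under $\mu_N$, and they vanish $\mu$-almost surely.

These are the hypotheses of Lemma~\ref{lem: no current} below, so $Z=0$ $\mu$-almost surely. As $\mu$ was an arbitrary limit point,
$$
	\frac1N\sum_{x=1}^{N-1}|Z_N(x,x+1)|=\int|Z(0,1)|\,\dd\mu_N\ \to\ 0 .
$$
By \eqref{eq: current bound}, this proves \eqref{eq: frozen}, and thus Theorem~\ref{the: main}.

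\begin{Remark}
The proof of \eqref{eq: frozen} uses nothing about the initial state except that its covariance matrix is bounded in operator norm, uniformly in $N$.
\end{Remark}

\section{Stationary kernels: absence of current}\label{sec: kernels}

This section is independent of the previous ones, except for the definitions of $L$ in \eqref{eq: L} and of the shift $\tau$.

\begin{Lemma}\label{lem: no current}
Let $(m,Z)$ be a random pair whose law is invariant under $\tau$, where $(m_x)_{x\in\Z}$ are i.i.d.\ in $[m_-,m_+]$ with variance $\sigma^2>0$, and $Z:\Z^2\to\R$.
Assume that, for some constant $K$, almost surely:
\begin{enumerate}
	\item[(i)] $Z$ and $LZ$ are antisymmetric;
	\item[(ii)] $\sum_{x\in\Z}\big(Z(x+1,y)-Z(x,y)\big)^2\le K$ for all $y\in\Z$.
\end{enumerate}
Then $Z=0$ almost surely.
\end{Lemma}

We write $\E$ for the expectation over the pair $(m,Z)$. Since $|Z(x,y)|\le\sqrt K\,|x-y|$, all the random variables below are bounded. The proof has three steps.

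\subsection{Invariant quantities}
Let $L'$ be the operator \eqref{eq: L} acting on the second variable, with $m_y$ in place of $m_x$. It commutes with $L$.
If $Y$ is antisymmetric, then $(L'Y)(x,y)=-(LY)(y,x)$, so $LY$ is antisymmetric if and only if $LY=L'Y$.
In that case $L(LY)=L'(LY)$, so $L^2Y$ is antisymmetric too.
By (i) and induction, all the kernels $Z^{(n)}=L^nZ$, $n\ge0$, are antisymmetric. In particular
$$
	0=m_xZ^{(n+1)}(x,x)=Z^{(n)}(x-1,x)-Z^{(n)}(x,x+1),
$$
so that $c_n=Z^{(n)}(x,x+1)$ does not depend on $x$.

The sequence $c=(c_n)_{n\ge0}$ is thus unchanged by $\tau$, and this makes it \emph{independent of the masses}.
Indeed, let $B$ be a bounded function of $c$, and $\Phi$ a bounded function of finitely many masses. By shift invariance and the law of large numbers,
$$
	\E(B\,\Phi)=\E\Big(B\,\frac1k\sum_{a=1}^k\Phi\circ\tau^a\Big)\ \xrightarrow[k\to\infty]{}\ \E(B)\,\E(\Phi).
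$$

\subsection{Dependence on the masses}
We claim that, for all $n\ge0$ and $x\le y$,
\begin{equation}\label{eq: locality}
	Z^{(n)}(x,y)\ \text{ is a function of $c$ and of the masses $m_z$ with $x<z<y$.}
\end{equation}
This is clear for $y-x\in\{0,1\}$, where the values are $0$ and $c_n$.
It follows in general by induction on $y-x$, for all $n$ simultaneously, from the definition of $L$:
$$
	Z^{(n)}(x-1,y)=2Z^{(n)}(x,y)-Z^{(n)}(x+1,y)+m_xZ^{(n+1)}(x,y).
$$

\subsection{A martingale that tends to zero}
Let $W=LZ=L'Z$ and $D(x,y)=Z(x+1,y)-Z(x,y-1)$. Subtracting the two identities
\begin{align*}
	m_yW(x,y)&=Z(x,y+1)-2Z(x,y)+Z(x,y-1),\\
	m_xW(x,y)&=Z(x+1,y)-2Z(x,y)+Z(x-1,y),
\end{align*}
we obtain
$$
	D(x-1,y+1)=D(x,y)+(m_y-m_x)\,W(x,y).
$$
Let $x<y$. By \eqref{eq: locality}, the pair $(D(x,y),W(x,y))$ is independent of $m_y-m_x$, which has mean $0$ and variance $2\sigma^2$. Hence
$$
	\E\,D(x-1,y+1)^2=\E\,D(x,y)^2+2\sigma^2\,\E\,W(x,y)^2 .
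$$
Iterating, we find that for all $k\ge1$
\begin{equation}\label{eq: key}
	2\sigma^2\,\E\,W(x,y)^2\le\E\,D(x-k,y+k)^2 .
\end{equation}

On the other hand, $\gamma(\ell)=\E\big(Z(\ell+1,0)-Z(\ell,0)\big)^2$ is summable over $\ell\in\Z$ by (ii). By antisymmetry,
$$
	D(x,y)=\big(Z(x+1,y)-Z(x,y)\big)-\big(Z(y,x)-Z(y-1,x)\big),
$$
so shift invariance gives $\E\,D(x,y)^2\le2\gamma(x-y)+2\gamma(y-x-1)$.
The right-hand side of \eqref{eq: key} therefore tends to $0$ as $k\to\infty$.

Since $\sigma^2>0$, we conclude that $W(x,y)=0$ almost surely for $x<y$, and then for all $x,y$ by antisymmetry.
This means that $Z(x+1,y)-Z(x,y)$ does not depend on $x$. By (ii) it is zero, and so $Z(x,y)=Z(y,y)=0$. \qed

\begin{Remark}
Hypothesis (ii) is what separates thermal from mechanical transport. The kernel $Z(x,y)=x-y$ satisfies (i) for any masses and carries a current.
It corresponds to correlated uniform fluctuations of the elongation and the velocity.
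\end{Remark}

\end{document}
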